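\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\df}{\mathsf d}
\newcommand{\CT}{\textsc{2pCT}}
\newcommand{\IT}{\textsc{2pIT}}
\newcommand{\tct}{t_{\rm CT}}
\newcommand{\tit}{t_{\rm IT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Two Party Distribution Testing:\\ Matching Bounds for Closeness and Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

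\begin{abstract}
Alice and Bob each hold $t$ samples and want to test a property of the underlying distributions with little communication. Andoni, Malkin and Nosatzki gave protocols for closeness and independence in this model. They conjectured that their trade-off for independence is nearly optimal among all interactive protocols. We prove this conjecture, and we determine the dependence on the distance $\eps$ for both problems.
\begin{itemize}
\item {\bf Independence:} over $[n]\times[m]$ with $n\ge m$, the two-way communication complexity lies between $\Omega(S)$ and $O(S\log n)$, where
\[S=\frac{n^2m}{t^2\eps^4}+\frac{nm}{t\eps^4}+\frac{\sqrt m}{\eps^2}.\]
The earlier lower bound was $\Omega(\sqrt m)$, for one-way protocols only. The earlier upper bound had $\eps^{-3}$ in the last term.
\item {\bf Closeness:} over $[n]$, the complexity is $\Theta(n^2/(t^2\eps^4)+1)$, with no logarithmic factors. One simultaneous round suffices.
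\end{itemize}
Both results hold for all $\eps$ below an absolute constant, and for all $t$ above a constant multiple of the sample complexity. We also obtain secure versions of the protocols, and answer a question of Belovs et al.\ on quantum closeness testing.
\end{abstract}

\section{Introduction}

The sample complexity of testing closeness and independence of discrete distributions is known exactly \cite{CDVV,DK}. When the samples are split between two parties, communication becomes a second resource, and extra samples can be used to save it. Andoni, Malkin and Nosatzki \cite{AMN} introduced this setting through two problems.

In \emph{closeness testing}, $\CT_{n,t,\eps}$, Alice has $t$ samples from $a$ and Bob has $t$ samples from $b$, both over $[n]$. They must distinguish $a=b$ from $\|a-b\|_1\ge\eps$. In \emph{independence testing}, $\IT_{n,m,t,\eps}$, there are $t$ samples from a distribution $p$ on $[n]\times[m]$, where $n\ge m\ge2$. Alice sees their first coordinates and Bob sees their second coordinates. They must decide whether $p$ is a product distribution or is $\eps$-far in $\ell_1$ from every product distribution. Up to constant factors, the two problems are solvable exactly when $t$ exceeds, respectively,
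\[
\tct=\frac{n^{2/3}}{\eps^{4/3}}+\frac{\sqrt n}{\eps^2},\qquad
\tit=\frac{n^{2/3}m^{1/3}}{\eps^{4/3}}+\frac{\sqrt{nm}}{\eps^2}.
\]
The results of \cite{AMN} leave two questions.
\begin{itemize}
\item Can interaction help in independence testing? Their protocol uses $\tilde O\big(\frac{n^2m}{t^2\eps^4}+\frac{nm}{t\eps^4}+\frac{\sqrt m}{\eps^3}\big)$ bits, and they conjecture that this is nearly optimal in $n,m,t$ for two-way protocols. Their lower bound is $\Omega(\sqrt m)$ and applies only to one-way protocols.
\item What is the correct dependence on $\eps$? For closeness they prove an upper bound $\tilde O(n^2/(t^2\eps^4)+1)$. Their lower bound $\tilde\Omega(n^2/t^2)$ is for $\eps=1/2$ and $t\le n/\mathrm{polylog}\,n$.
\end{itemize}

\subsection{Our Contributions}

We answer both questions. Protocols use public coins and err with probability at most $1/3$. In the statements below, $C$ is an absolute constant.

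\paragraph{Closeness Testing.} Here we find the complexity up to a constant factor.

\begin{theorem*}[Closeness; see Theorems \ref{thm:ctub} and \ref{thm:ctlb}]
For $\eps\le1/2$ and $t\ge C\tct$, the communication complexity of $\CT_{n,t,\eps}$ is $\Theta\big(\frac{n^2}{t^2\eps^4}+1\big)$.
\end{theorem*}

The protocol also gives a quantum protocol with $\tilde O(n/(t\eps^2)+1)$ qubits (Corollary \ref{cor:quantum}). Belovs et al.\ \cite{BCLMS} proved this bound when one of the distributions has small $\ell_2$ norm, and asked whether that assumption can be dropped.

\paragraph{Independence Testing.} Our main result proves the conjecture of \cite{AMN}, together with the dependence on $\eps$. Throughout the paper,
\[S=\frac{n^2m}{t^2\eps^4}+\frac{nm}{t\eps^4}+\frac{\sqrt m}{\eps^2}.\]

\begin{theorem*}[Independence; see Theorems \ref{thm:itub} and \ref{thm:itlb}]
For $\eps\le1/24$ and $t\ge C\tit$, every two-way protocol for $\IT_{n,m,t,\eps}$ uses $\Omega(S)$ bits. There is a one-way protocol with $O(S\log n)$ bits.
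\end{theorem*}

A factor of $\log n$ separates these bounds, and we do not determine it for all parameters. Neither bound can be improved across the board: the complexity is $\Theta(S)$ in one regime and $\Theta(S\log n)$ in another (Remark \ref{rem:log}).

\paragraph{Security.} The lower bounds apply in particular to secure protocols. Our protocols can be made secure with the overhead of \cite{AMN} (Corollary \ref{cor:secure}). So the secure complexity of both problems is also determined, up to polylogarithmic factors and the dependence on the security parameter.

\subsection{Related work}

\paragraph{Distribution testing.} We use the collision statistic of Chan et al.\ \cite{CDVV} and the split distributions of Diakonikolas and Kane \cite{DK}. Hiding the informative letters among heavier ones is a standard device in lower bounds, used also in \cite{DK,AMN}. Diakonikolas et al.\ \cite{DGKR} study communication for testing in a different model, where many players sample from the same distributions.

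\paragraph{Testing correlations.} Hadar, Liu, Polyanskiy and Shayevitz \cite{HLPS} proved that detecting correlation $\rho$ between shared streams of bits costs $\Omega(\rho^{-2})$ bits. Our closeness lower bound is a reduction to their theorem. Sahasranand and Tyagi \cite{ST} study a high-dimensional Gaussian version. We know of no earlier two-way lower bound for $\IT$ that is polynomial in the alphabet size.

\paragraph{Fourier growth and direct sums.} Girish, Sinha, Tal and Wu \cite{GSTW} bound the level-two Fourier weight of the XOR-fiber of an $s$-bit protocol by $s^{3/2}$ times a polylogarithm of the input length. We need a bound that is linear in $s$ and free of the input length. We obtain one for the special quadratic forms that arise here; it does not cover their arbitrary sign patterns. The idea of cutting a set into pieces with bounded directional moments comes from their paper, though our procedure is different. Lemma \ref{lem:var} is a second-moment form of the usual direct-sum argument \cite{BBCR,HLPS}. A related direct sum for conditional variances appears in the work of Sawettamalya and Yu \cite{SY}.

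\subsection{Our Techniques}

\paragraph{Communication-efficient protocols.} For closeness, we replace each count by its square root. This bounds the variance of every letter by a constant, so the parties need not agree on a split alphabet. For independence, Alice samples letters as in \cite{AMN}, but at many different rates. This is a form of Levin's work-investment strategy (see \cite{Gol}), and it saves a factor $1/\eps$ in the last term.

\paragraph{Lower bounds on communication.} In the hard instance for independence, each letter consists of a label and a sign. A pair of labels is called a \emph{cell}. In each cell the two signs have a small correlation of unknown direction. The proof has three steps.
\begin{enumerate}
\item We let the correlations grow as Brownian motions, as in \cite{CHHL,Wu,GRT}. It then suffices to show that a protocol on \emph{independent} inputs learns little about a sum over pairs of samples in a common cell.
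\item We show that the transcript carries no more information about this sum than if each party had revealed about $s$ signs. What matters is the number of revealed pairs that share a cell.
\item We show that communication does not help a party find such pairs. Among the pairs whose labels agree on Alice's side, only an $O(1/m)$ fraction also agree on Bob's side, apart from a symmetric term.
\end{enumerate}
Alice can exhibit about $\min(s^2,st/n)$ pairs that agree on her side. Comparing this number with $m/\eps^4$ gives the last two terms of $S$. The first term comes from decoy letters when $t<n$.

\section{Preliminaries}

\paragraph{Notation.} We write $A\lesssim B$ for $A=O(B)$ with an absolute constant. The Euclidean norm of a vector or tensor is $|\cdot|$. The output of a protocol is the last bit of its transcript, so every protocol uses at least one bit.

For nonempty $A\subseteq\{\pm1\}^N$, let $\df(A)=\ln(2^N/|A|)$. Densities on the cube are relative to the uniform distribution, and $\E_f$ is expectation under the density $f$. We write $\partial_J$ for the derivative of the multilinear extension in the coordinates $J$, and $x^i$ for $x$ with coordinate $i$ flipped.

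\paragraph{Split Distributions.} Following \cite{DK}, a party can take $k$ samples from its marginal $a$ and split each letter into one more part than its number of occurrences. Later samples go to a uniformly random part. The alphabet grows by $k$ letters. The new distribution has expected squared $\ell_2$ norm
\[\sum_x\E\frac{a_x^2}{1+\mathrm{Bin}(k,a_x)}\le\frac1k.\]
Splitting both coordinates of $p$ preserves $\|p-a\times b\|_1$, where $a,b$ are the marginals. By the triangle inequality, this quantity is at most three times the distance from $p$ to any product distribution.

\paragraph{Inequalities on the cube.} We use three known results.

\begin{fact}[see \cite{OD}, Chapters 9 and 10]\label{fact:hyp}
Let $\nu$ be a product distribution on $\{\pm1\}^N$ with means $b_i\in[-\frac12,\frac12]$, and let $d\in\{1,2\}$. Polynomials of degree $d$ satisfy $\|P\|_p\lesssim p^{d/2}\|P\|_2$ for $p\ge2$. Hence, by H\"older's inequality, every nonempty $A$ satisfies
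\[\sum_{|J|=d}\E_\nu\Big[\prod_{i\in J}(z_i-b_i)\,\Big|\,A\Big]^2\lesssim\Big(1+\ln\frac1{\nu(A)}\Big)^d.\]
\end{fact}

\begin{fact}[Log-Sobolev inequality; see \cite{OD}]\label{fact:lsi}
Under the uniform distribution, $\Ent(h^2)\le2\sum_i\E(\partial_ih)^2$, where $\Ent(u)=\E u\ln u-\E u\cdot\ln\E u$.
\end{fact}

For a tensor $T$ of order $d$ and a partition $\mathcal P$ of $[d]$, let $\|T\|_{\mathcal P}$ be the maximum inner product of $T$ with a product of unit tensors, one for each part.

\begin{fact}[Lata{\l}a \cite{Lat}, Theorem 1]\label{fact:lat}
For independent uniform sign vectors $x_1,\dots,x_d$ and $p\ge2$,
\[\|T(x_1,\dots,x_d)\|_p\le C_d\sum_{\mathcal P}p^{|\mathcal P|/2}\|T\|_{\mathcal P}.\]
\end{fact}
The theorem is stated there for Gaussian vectors. The version for signs follows by Jensen's inequality.

\section{Closeness Testing: Communication-Efficient Protocol}

\begin{theorem}[Closeness]\label{thm:ctub}
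For $\eps\le1$ and $t\ge C\tct$, the problem $\CT_{n,t,\eps}$ has a simultaneous-message protocol with $O(n^2/(t^2\eps^4)+1)$ bits.
\end{theorem}

Set $\tau=t/4$, $n'=\min(n,\tau)$, $\Delta=\eps^2\tau n'/(12n)$, $R=400n'+\Delta$ and $\alpha=\Delta/R$. Square roots of vectors are taken coordinatewise. Step 2 below is a one-bit version of the random features of \cite{RR}; compare \cite{KOR}.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
{\bf Protocol for $\CT$}
\begin{enumerate}
\item Alice forms occurrence vectors $X,X'$ from two batches of $\Poi(\tau)$ samples, and sets $u_\pm=\sqrt X\pm\sqrt{X'}$. Bob forms $v_\pm$ from $Y,Y'$ in the same way.
\item For each choice of $\pm$, repeat the following $O(\alpha^{-2})$ times. Publicly draw $G\sim N(0,2I/R)$ and a uniform angle $\vartheta$. Alice sends a random sign with mean $\cos(\ip G{u_\pm}+\vartheta)$. Bob does the same with $v_\pm$.
\item Let $E_\pm$ be twice the average product of the two signs. Output ``far'' if and only if $E_--E_+>0.22\alpha$.
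\end{enumerate}}}

\begin{proof}[Proof of Theorem \ref{thm:ctub}]
Since $1/\alpha=1+O(n/(t\eps^2))$, the communication is as claimed. The parties run out of samples with probability at most $0.01$.

For $P\sim\Poi(\lambda)$ we have $\Var\sqrt P\le\min(1,\lambda)$, because $\E(\sqrt P-\sqrt\lambda)^2\le\E(P-\lambda)^2/\lambda=1$. Also
\[\frac{d}{d\lambda}\E\sqrt P=\E\big[\sqrt{P+1}-\sqrt P\big]\ge\frac1{2\sqrt{1+\lambda}}.\]
Let $U=\sqrt X-\sqrt Y$, $U'=\sqrt{X'}-\sqrt{Y'}$ and $D=|\E U|^2$. The coordinates of $U$ are independent, with variances at most $2$ that sum to at most $2n'$. So $\ip U{U'}$ has mean $D$ and variance at most $4n'+4D$. If $a=b$ then $D=0$. If $\|a-b\|_1\ge\eps$, then by Cauchy--Schwarz
\[D\ge\sum_i\frac{\tau^2(a_i-b_i)^2}{4(1+\tau a_i+\tau b_i)}\ge\frac{\tau^2\eps^2}{4(n+2\tau)}\ge\Delta.\]

Put $Z_\pm=|u_\pm-v_\pm|^2=|U\pm U'|^2$. Then $Z_+-Z_-=4\ip U{U'}$ and $\E Z_-\le4n'$. The assumption on $t$ makes $\Delta/\sqrt{n'}$ larger than any desired constant. So, with probability $0.98$, we have $Z_-\le R$, and also $|Z_+-Z_-|\le\Delta/10$ in the equal case or $Z_+-Z_-\ge3\Delta$ in the far case. Then $e^{-Z_-/R}-e^{-Z_+/R}$ is at most $0.1\alpha$ in the equal case. In the far case it is at least $e^{-1}(1-e^{-3\alpha})\ge0.34\alpha$.

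Each product of signs has mean $\frac12\E\cos\ip G{u_\pm-v_\pm}=\frac12e^{-Z_\pm/R}$. Thus, with probability $0.99$, both $E_\pm$ are within $\alpha/20$ of $e^{-Z_\pm/R}$, and the output is correct.
\end{proof}

\begin{corollary}\label{cor:quantum}
Under the same assumptions, $O\big((\frac n{t\eps^2}+1)\log\frac n\eps\big)$ qubits suffice.
\end{corollary}
\begin{proof}
Discard samples so that $t=O(n/\eps^2)$. There are then $2^{\mathrm{poly}(n/\eps)}$ possible inputs to Step 2. By Hoeffding's inequality and a union bound, as in \cite{New}, all coins of one repetition can be drawn from a fixed list of $\mathrm{poly}(n/\eps)$ strings, changing its mean by at most $\alpha/100$ on every input. One repetition can then be run in superposition with $O(\log(n/\eps))$ qubits of communication \cite{BCW}. Amplitude estimation \cite{BHMT} finds its mean to within $\alpha/100$ using $O(1/\alpha)$ runs.
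\end{proof}

\section{Closeness Testing: Communication Lower Bound}

\begin{theorem}[Closeness lower bound]\label{thm:ctlb}
For $\eps\le1/2$ and $t\ge\sqrt n/\eps^2$, every two-way protocol for $\CT_{n,t,\eps}$ uses $\Omega(n^2/(t^2\eps^4))$ bits.
\end{theorem}

We reduce from the following problem.

\begin{theorem}[\cite{HLPS}]\label{thm:hlps}
Suppose Alice and Bob hold the two coordinates of any number of i.i.d.\ pairs of unbiased signs. The transcript of an $s$-bit protocol satisfies $D(P^\rho\,\|\,P^0)\le\rho^2s$, where $P^\rho$ is its law under correlation $\rho$. In particular, distinguishing $\rho$ from $0$ with constant advantage takes $\Omega(\rho^{-2})$ bits.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:ctlb}]
We may assume that $n^2/(t^2\eps^4)$ exceeds a large constant. Then $n$ and $t$ are large as well. Set
\[\tau=2t/n,\quad L=\lceil\tau\rceil,\quad\tau_0=\tau/L,\quad\eta=2\eps\sqrt L,\quad\delta=\tau_0/400.\]
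We have $\eta\le1$: either $L=1$, or $\eta^2\le8\eps^2\tau$.

{\bf The instance.} Each letter consists of $L$ independent \emph{atoms}. With probability $\delta$ an atom has rate $4$ for both parties. Otherwise it has rate $\tau_0(1+\eta\sigma)$ for Alice and $\tau_0(1+\eta\sigma')$ for Bob. The uniform signs $\sigma,\sigma'$ are equal in the ``same'' case and independent in the ``far'' case. Each party receives a Poisson number of copies of the letter from each atom, at its own rate.

Let $\lambda_i,\lambda_i'$ be the total rates of letter $i$, and let $a,b$ be the normalizations of $\lambda,\lambda'$. Given the rates, the shuffled copies are i.i.d.\ samples from $a$ and $b$. Each party's total rate has mean in $[2t,2.02t]$ and variance $O(t)$. So, with probability $0.99$, both parties have at least $t$ samples and $\|\lambda\|_1\le2.1t$.

In the ``same'' case $a=b$. In the ``far'' case, Jensen's and Khintchine's inequalities give
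\[\E|\lambda_i-\lambda_i'|\ge(1-\delta)\tau_0\eta\sqrt{2L/3}\ge1.6\eps\tau,\qquad\text{while}\qquad\E(\lambda_i-\lambda'_i)^2\le8\eps^2\tau^2.\]
By Chebyshev's inequality, with probability $0.99$ we have $\|\lambda-\lambda'\|_1\ge3\eps t$ and $|\sum_i(\lambda_i-\lambda_i')|\le0.1\eps t$. Then $\|a-b\|_1\ge2.9\eps/2.1>\eps$. A tester therefore distinguishes the two cases with constant advantage.

{\bf The reduction.} Let $P_\pm=\Poi(\tau_0(1\pm\eta))$, $\bar P=(P_++P_-)/2$, $v=(P_+-P_-)/2$ and $\nu=\Poi(4)$. In the ``far'' case, the two counts of an atom have law $(1-\delta)\bar P\otimes\bar P+\delta\,\nu\otimes\nu$. The ``same'' case adds $(1-\delta)v\otimes v$ to this law. Differentiating in the rate, which is at most $2$, gives
\[|v(j)|\le\tau_0\eta\,\frac{j2^{j-1}+2^j}{j!}\le e^4\tau_0\eta\,\nu(j).\]
So $\phi=v/(e^4\tau_0\eta\nu)$ satisfies $|\phi|\le1$ and $\E_\nu\phi=0$.

The parties simulate an atom from one pair of signs. With probability $1-\delta$, decided publicly, they draw independent counts from $\bar P$. Otherwise a party holding the sign $x$ draws $j$ with probability $\nu(j)(1+x\phi(j))$. Independent signs produce the ``far'' law. Signs with correlation
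\[\rho=(1-\delta)e^8\tau_0^2\eta^2/\delta=O(\eps^2t/n)\]
produce the ``same'' law, and $\rho\le1$ by our first assumption. Theorem \ref{thm:hlps} finishes the proof.
\end{proof}

\section{Independence Testing: Communication and Security}

\begin{theorem}[Independence]\label{thm:itub}
For $\eps\le1$ and $t\ge C\tit$, the problem $\IT_{n,m,t,\eps}$ has a one-way protocol with $O(S\log n)$ bits. It also has a two-way protocol with $O(S\log(2+mt/S))$ bits.
\end{theorem}

\subsection{Full protocol description}

Discard samples so that $t=O(n\sqrt m/\eps^2)$. This changes $S$ by at most a constant factor and ensures $t/S=O(n)$. We use constants $c=10^{-3}$, $K_1$ and $K$, chosen in this order and before $C$. Set
\begin{gather*}
n'=\min(n,t),\qquad\tau=t/8,\qquad M=\frac n{n'\eps^2},\qquad Q=\frac{Kn^2m}{n'\eps^4},\\
h=\lfloor\min(n,\tau^2/Q)\rfloor,\qquad L=\lceil K_1/\eps^2\rceil.
\end{gather*}
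The assumption on $t$ gives $h\ge1$ and $t\ge4m$. Divide the samples into four equal batches.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
{\bf Protocol for $\IT$}
\begin{enumerate}
\item Using batch 1, Alice splits her alphabet with $\min(n,\lfloor t/4\rfloor)$ samples and Bob splits his with $m$ samples. From now on $p,a,b$ denote the split distributions.
\item Batch 2 supplies samples from $p$. Alice's batch 3, paired with Bob's batch 4, supplies samples from $a\times b$. Alice takes $\Poi(\tau)$ samples of each kind.
\item Alice gives each letter $x$ an independent uniform level $\ell_x\in[h]$. She sets $\tau_x=\sqrt{Qh}\,\ell_x^{-5/4}$ if $\ell_x\le L$, and $\tau_x=0$ otherwise. She keeps each sample with letter $x$ with probability $\tau_x/\tau\le1$.
\item Alice sends the set of kept indices, with their letters and levels.
\item Bob computes the counts $N_{xy}$ and $N'_{xy}$ of kept samples of the two kinds, and
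\[Z=\sum_{x,y}\sqrt{\ell_x}\,\big((N_{xy}-N'_{xy})^2-N_{xy}-N'_{xy}\big).\]
He outputs ``far'' if and only if $Z>c^2KM/4$.
\end{enumerate}}}

\subsection{Analysis of the protocol}

With probability $0.98$, we have $|a|^2\le K_0/n'$ and $|b|^2\le K_0/m$ for an absolute constant $K_0$. Condition on this. The alphabets have at most $2n$ and $2m$ letters. Let $d_x=\sum_y|p_{xy}-a_xb_y|\le2a_x$, let $\beta=c\eps/\sqrt{hn}$, and fix $K_1=8K_0/c$.

\begin{claim}\label{cl:signal}
If $\sum_xd_x\ge\eps$, then $\sum_{x:\ell_x\le L}(d_x/\ell_x)^2\ge\beta^2$ with probability at least $0.99$.
\end{claim}
\begin{proof}
Since $Q\ge n$, we have $hn\le n'^2$, and so $\beta\ge c\eps/n'$. The letters with $d_x>\beta L$ contribute at most $4|a|^2/(\beta L)\le\eps/2$ to $\sum_x d_x$. For the other letters put $v_x=d_x/\beta\le L$. Their sum $V$ is at least $\sqrt{hn}/(2c)$.

If some $v_x\ge h$, then $\ell_x\le v_x\le L$ and we are done. Otherwise let $\xi_x=\min(1,(v_x/\ell_x)^2)\one[\ell_x\le L]$. The mean of $\xi_x$ is at least $v_x^2/h$ when $v_x\le1$, and at least $\lfloor v_x\rfloor/h$ when $v_x>1$. By Cauchy--Schwarz and $h\le n$,
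\[\sum_x\E\xi_x\ge\sum_x\frac{v_x^2}{2h(1+v_x)}\ge\frac{V^2}{2h(2n+V)}\ge\frac14\min\Big(\frac1{8c^2},\frac1{2c}\Big)=125.\]
The $\xi_x\in[0,1]$ are independent, so Chebyshev's inequality gives $\sum_x\xi_x\ge1$ with probability $0.99$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:itub}]
The batches run out with probability at most $0.01$. Given the levels, the counts are independent Poisson variables. Write $\lambda_{xy}=\E N'_{xy}=\tau_xa_xb_y$ and $\delta_{xy}=\E N_{xy}-\lambda_{xy}$. As in \cite{CDVV}, the expression in parentheses in Step 5 has mean $\delta^2$ and variance $2(2\lambda+\delta)^2+4(2\lambda+\delta)\delta^2$. Put
\[\mu=\E Z=\sum\sqrt{\ell_x}\,\delta_{xy}^2,\qquad\sigma^2=\sum\ell_x\lambda_{xy}^2.\]
Then
\[\Var Z\lesssim\sum\ell_x\big(\lambda_{xy}^2+\delta_{xy}^2+\lambda_{xy}\delta_{xy}^2+|\delta_{xy}|^3\big)\le\sigma^2+\sqrt L\,\mu+\sigma\mu+L^{1/4}\mu^{3/2}.\]
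Averaged over the levels, $\sigma^2$ is at most $Q|a|^2|b|^2\sum_\ell\ell^{-3/2}\lesssim KM^2$. So $\sigma\lesssim\sqrt KM$ with probability $0.99$. Also $\sqrt L\lesssim M$.

For a product distribution, $\mu=0$. In the far case, Claim \ref{cl:signal} gives
\[\mu\ge\frac{Qh}{2m}\sum_{x:\ell_x\le L}(d_x/\ell_x)^2\ge\frac{Qh\beta^2}{2m}=\frac{c^2KM}2.\]
For large $K$, Chebyshev's inequality shows that Step 5 is correct with probability $0.99$.

The expected number of kept samples is $O(\sqrt{Q/h})$. If $\tau^2/Q<n$, this is $O(Q/\tau)=O(S)$. Otherwise $t\ge n$, and it is $O(\sqrt{Q/n})=O(\sqrt m/\eps^2)$. Alice aborts if the number exceeds $100$ times this bound. The set of indices costs $O(S\log(2+t/S))=O(S\log n)$ bits, and each letter and level costs $O(\log n)$ bits. In the two-way version Alice sends only the set, Bob returns his letters, and Alice computes $Z$.
\end{proof}

\subsection{Security}

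We use the definition of \cite{AMN}: a secure tester is a secure computation, against semi-honest parties, of a possibly randomized one-bit function of the samples that is correct except with negligible probability. We also use their assumption of oblivious transfer with polylogarithmic communication. Under it, a circuit of size $g$ with look-up gates into the parties' polynomial-size tables can be evaluated securely with $\tilde O_k(g)$ bits, where $k$ is the security parameter \cite{NN}.

\begin{corollary}[Secure testing]\label{cor:secure}
Assume such oblivious transfer. For $t\ge Ck\,\tct$, closeness has a secure tester with $\tilde O_k(n^2/(t^2\eps^4)+1)$ bits. For $t\ge Ck\,\tit$, independence has one with $\tilde O_k(S)$ bits. Both use a fixed public advice string of polynomial length.
\end{corollary}
\begin{proof}
As in \cite{New}, all coins of either protocol, public and private, can be drawn from a fixed list of polynomially many strings, at the cost of $0.01$ in the error. This list is the advice. For every string, each party tabulates its data: the signs in the closeness protocol, or the kept list and the split letters in the independence protocol. A circuit picks a string at random, looks up the data, and computes the output. With sorting used to form the counts, its size is nearly linear in the communication of the insecure protocol. The circuit takes the majority over $k$ disjoint batches of samples. The tables depend only on the samples and all coins are internal to the circuit, so evaluating it by \cite{NN} gives a secure tester.
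\end{proof}

\section{Independence Testing: Communication Lower Bound}

\begin{theorem}[Independence lower bound]\label{thm:itlb}
For $\eps\le1/24$, $n\ge m\ge2$ and $t\ge m$, every two-way protocol for $\IT_{n,m,t,\eps}$ uses $\Omega(S)$ bits.
\end{theorem}

We first develop two tools, both about protocols on independent inputs.

\subsection{Tool: quadratic forms over cells}

\begin{lemma}\label{lem:var}
Let $x=(x_c)_c$ and $y=(y_c)_c$, with all blocks mutually independent. Suppose $x$ and $y$ remain independent given a random variable $\Pi$. Let $T_c=\ip{u_c}{v_c}$, where $u_c=u_c(x_c)$ and $v_c=v_c(y_c)$ have mean zero. Then $T=\sum_cT_c$ satisfies
\[\E\big(\E[T\mid\Pi]\big)^2\le\sum_c\E\big(\E[T_c\mid\Pi,x_{-c},y]\big)^2+\sum_c\E\big(\E[T_c\mid\Pi,x,y_{-c}]\big)^2.\]
\end{lemma}
\begin{proof}
Order the blocks. Put $U_c=\E[u_c\mid\Pi,x_{<c}]$, $V_c=\E[v_c\mid\Pi,y_{>c}]$ and $D_c=\ip{u_c-U_c}{v_c-V_c}$. Then $D_c$ has mean zero given $(\Pi,x_{<c},y)$, and also given $(\Pi,x,y_{>c})$. So it is orthogonal to $T_{c'}$ and $D_{c'}$ for all $c'\ne c$. It is also orthogonal to both terms of
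\[T_c-D_c=\ip{U_c}{v_c}+\ip{u_c-U_c}{V_c},\]
and these two terms are orthogonal to each other. The $T_c$ are pairwise orthogonal and $\E[D_c\mid\Pi]=0$. Hence
\[\E\big(\E[T\mid\Pi]\big)^2\le\E\Big(T-\sum_cD_c\Big)^2=\sum_c\E(T_c-D_c)^2\le\sum_c\big(\E\ip{U_c}{v_c}^2+\E\ip{u_c}{V_c}^2\big).\]
Finally, $\ip{U_c}{v_c}=\E[T_c\mid\Pi,x_{<c},y]$ and $\ip{u_c}{V_c}=\E[T_c\mid\Pi,x,y_{>c}]$. Further conditioning only increases their second moments.
\end{proof}

The next lemma handles one cell. Call a density $f$ on $\{\pm1\}^N$ \emph{smooth} if $f>0$ and $f(x^i)\le3f(x)$ for all $x,i$. For such $f$ define $H_J=\partial_Jf/f$, and note that $|H_i|\le1$. Define also
\[\Psi(f)=\E_f\sum_{i<j}\big(H_{ij}^2+H_i^2H_j^2\big),\qquad e_d(x,y)=\sum_{|J|=d}\ \prod_{i\in J}x_iy_i.\]

\begin{lemma}\label{lem:cell}
There is an absolute constant $C_1$ such that all smooth densities $f,g$ satisfy
\[\E_{y\sim g}\big(\E_{x\sim f}\,e_2\big)^2\le C_1\,\E_{x\sim f,\,y\sim g}\,e_4+O(\Psi(f)+\Psi(g)).\]
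\end{lemma}

The proof is in Appendix \ref{app:cell}. The term with $e_4$ can be large on one rectangle, but it averages to zero over a partition into rectangles. This gives the following lemma, in which $q_{ij}$ plays the role of the probability that a party revealed signs $i$ and $j$.

\begin{lemma}\label{lem:weights}
To every nonempty $A\subseteq\{\pm1\}^N$ one can assign numbers $q_i(A)\in[0,1]$ and $q_{ij}(A)=q_{ji}(A)\in[0,15q_i(A)]$, with
\[\sum_iq_i(A)\lesssim1+\df(A),\qquad\sum_{i<j}q_{ij}(A)\lesssim(1+\df(A))^2,\]
such that the following holds. Fix a partition of $\{\pm1\}^N\times\{\pm1\}^N$ into rectangles, and let $\Pi=A\times B$ be the one containing a uniform pair $(x,y)$. Fix a partition of $[N]$ into cells $c$ and real numbers $w_c$. Then
\[\E\Big(\E\Big[\sum_cw_c\,e_2(x_c,y_c)\,\Big|\,\Pi\Big]\Big)^2\lesssim\E\sum_cw_c^2\sum_{i<j\in c}\big(q_{ij}(A)+q_{ij}(B)\big).\]
\end{lemma}
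\begin{proof}
Let $\nu_x$ be the product distribution on the cube with mean $x/2$. Let $f(x)=e^{\df(A)}\nu_x(A)$. This is the density of a uniform point of $A$ after each bit is flipped with probability $1/4$, so it is smooth. Define
\[q_i=\E_fH_i^2,\qquad q_{ij}=\E_f\big(H_{ij}^2+H_i^2H_j^2\big).\]
Smoothness gives $H_{ij}(x)^2\le\frac12\big(H_i(x)^2+9H_i(x^j)^2\big)$ and $\E_fH_i(x^j)^2\le3q_i$. Hence $q_{ij}\le15q_i$. Differentiating $\nu_x(A)$ gives
\[H_J(x)=(2/3)^{|J|}\ \E_{z\sim\nu_x}\Big[\prod_{i\in J}(z_i-x_i/2)\,\Big|\,A\Big].\]
By Fact \ref{fact:hyp}, $\sum_{|J|=d}H_J(x)^2\lesssim\big(1+\df(A)+\ln_+(1/f(x))\big)^d$ for $d=1,2$. Since $u\ln^2u\le1$ on $(0,1]$, averaging under $f$ proves the two bounds on the sums.

For the last inequality, flip every bit of $x$ and $y$ independently with probability $1/4$, obtaining $x',y'$. This divides the conditional expectation on the left by $16$. The pair $(x',y')$ is uniform. Given $\Pi$, the two strings are independent, with the densities $f,g$ associated to $A,B$. Apply Lemma \ref{lem:var} to them with $T_c=w_ce_2(x'_c,y'_c)$.

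Given $(\Pi,x'_{-c},y'_{-c})$, the blocks $x'_c,y'_c$ are independent. Their densities $f_c,g_c$ are normalized restrictions of $f,g$. These are smooth, and have the same ratios $H_J$ for $J\subseteq c$. Apply Lemma \ref{lem:cell} to $(f_c,g_c)$ and to $(g_c,f_c)$, and average over the conditioning. The $e_4$ term averages to $\E\,e_4(x'_c,y'_c)=0$. The term $\Psi(f_c)$ averages to $\E\sum_{i<j\in c}q_{ij}(A)$, and likewise for $g_c$.
\end{proof}

\subsection{Tool: collisions on both sides}

\begin{lemma}\label{lem:coll}
Alice and Bob hold independent sequences of i.i.d.\ letters, indexed by the same set. Their $i$-th letters have labels $r_i$ and $l_i$. Each of Alice's labels has probability at most $\alpha$, and each of Bob's at most $\beta$. They run a deterministic $s$-bit protocol. Let $q^A_{ij},q^B_{ij}\in[0,15]$ be functions of the transcript and of Alice's input or Bob's input, respectively. Let $W_{ij}$ be functions of Alice's input with $0\le W_{ij}\le w\one[r_i=r_j]$. Then there is a random set $F$ of indices with $\E|F|^2\lesssim s^2$ and
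\begin{align*}
\E\sum_{i<j}(q^A_{ij}+q^B_{ij})W_{ij}\one[l_i=l_j]\ \lesssim\ &\beta\,\E\sum_{i<j}\big(q^A_{ij}+\one[i,j\in F]\big)W_{ij}\\
&+\alpha w\,\E\sum_{i<j}\big(q^B_{ij}+\one[i,j\in F]\big)\one[l_i=l_j].
\end{align*}
\end{lemma}
\begin{proof}
We refine the protocol with the density-restoring partition of G\"o\"os, Pitassi and Watson \cite{GPW}. At each moment, a party has revealed its letters on some indices, and its other letters are known to lie in a set $A$. Let $P$ denote the prior probability on these other letters. Call $A$ \emph{spread} if $\Pr[X_J=z\mid A]\le16^{|J|}P(X_J=z)$ for all $J$ and $z$.

To \emph{restore} $A$, partition it greedily. Given the remainder $A_{\ge j}$, choose a maximal $J_j$ for which some $z$ has $\Pr[X_{J_j}=z\mid A_{\ge j}]\ge16^{|J_j|}P(X_{J_j}=z)$. The empty set always qualifies. The next piece is $A_{\ge j}\cap\{X_{J_j}=z\}$. By maximality it is spread on the remaining indices. On those indices it has prior probability at least $16^{|J_j|}p_{\ge j}P(A)$, where $p_{\ge j}=P(A_{\ge j})/P(A)$. The party announces its piece, which reveals its letters on $J_j$.

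After each original bit, the speaker restores. If the announced set $J$ is nonempty, it is added to $F$, and the other party reveals its letters on $J$ and restores in turn. This continues until an announced set is empty. Whenever one party announces, the other party's set is spread outside the previous $F$. At the end both sets are spread outside $F$.

{\bf The size of $F$.} Consider $\Phi=(P(A)P(B))^{-1/2}\ge1$, where $A,B$ are the two current sets. By Cauchy--Schwarz, an original bit multiplies $\Phi$ by at most $\sqrt2$ in expectation, and revealing letters on a given set does not increase it in expectation. A restoration multiplies $4^{|F|}\Phi$ in expectation by at most
\[\sum_j(p_{\ge j}-p_{\ge j+1})\,p_{\ge j}^{-1/2}\le\int_0^1u^{-1/2}\,du=2.\]
So after $b$ original bits and $k$ restorations, $4^{|F|}\Phi\,2^{-b/2-k}$ is a supermartingale. As $b\le s$ and $k\le s+|F|$, we get $\E2^{|F|}\le2^{3s/2}$. Hence $\E|F|^2\lesssim s^2$.

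{\bf The collisions.} At every node of the refined protocol, the two inputs are independent. If Bob's set is spread and at least one of $i,j$ is unrevealed, then $\Pr[l_i=l_j]\le256\beta$. Under the same condition for Alice, $\E W_{ij}\le256\alpha w$.

For a pair not contained in the final $F$, apply these two bounds at the leaf, to the $q^A$ term and the $q^B$ term respectively. For a pair contained in $F$, use $q^A_{ij}+q^B_{ij}\le30$ and condition on the node just after the announcement that completed the pair. If Alice made it, apply the first bound. If Bob made it, apply the second. Summing over pairs and nodes proves the lemma.
\end{proof}

\subsection{The hard instance and its analysis}

\begin{proof}[Proof of Theorem \ref{thm:itlb}]
Let $n_0=\lfloor n/2\rfloor$ and $m_0=\lfloor m/2\rfloor$. Alice's letters are pairs $(r,x)$ of a \emph{row} $r\in[n_0]$ and a sign. Bob's are pairs $(l,y)$ of a \emph{column} $l\in[m_0]$ and a sign. A cell is a pair $c=(r,l)$. Set
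\[\gamma=\min(1,t/n_0),\qquad\Lambda=200\max(1,t/n_0),\qquad\eta=12\eps\le\tfrac12,\]
so that $\gamma\Lambda n_0=200t$. Independently, each row is a \emph{decoy} with probability $\gamma/1000$ and is \emph{light} otherwise. A decoy has $\theta_r=0$ and rate $\lambda_r=8\Lambda$. A light row has $\theta_r=1$ and rate $\lambda_r=\gamma\Lambda$. For a matrix $\rho$ of correlations, define
\[p_{\theta,\rho}(r,x,l,y)=\frac{\lambda_r}{\sum_{r'}\lambda_{r'}}\cdot\frac{1+\theta_r\rho_{rl}\,xy}{4m_0}.\]
Draw $\Poi(\sum_r\lambda_r)$ samples and run the given $s$-bit protocol on the first $t$. Let $\mathsf{out}=1$ if there are at least $t$ samples and the protocol answers ``product''. Let $\Phi(\rho)=\E\,\mathsf{out}$, averaged over $\theta$ as well. This is a polynomial in $\rho$. The total rate is at least $200t$, and $p_{\theta,0}$ is a product distribution, so $\Phi(0)\ge0.66$.

{\bf Step 1: interpolation.} Let the entries of $\rho(u)$ be independent Brownian motions started at $0$, each stopped on reaching $\pm\eta$. Run them until time $u_0=200\eta^2$. The mean stopping time is $\eta^2$. So, with probability $0.99$, at least half of the cells in light rows have stopped.

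Also with probability $0.99$, there are at most $\gamma n_0/10$ decoys, and then the light rows carry at least half of the mass. When both events hold, $p_{\theta,\rho(u_0)}$ is $\eta/4$-far from the product of its marginals. It is then $\eps$-far from every product distribution. Hence $\E\Phi(\rho(u_0))\le0.36$.

Fix the protocol's coins so that the gap of $0.3$ is preserved. By It\^o's formula, there are $\rho\in[-\eta,\eta]^{n_0\times m_0}$ and a set $\mathcal C$ of cells (those not yet stopped) with
\begin{equation}\label{eq:ito}
\Big|\sum_{c\in\mathcal C}\partial_c^2\Phi(\rho)\Big|\ge\frac{0.6}{u_0}\gtrsim\eps^{-2}.
\end{equation}
Fix these $\rho$ and $\mathcal C$.

{\bf Step 2: independent inputs.} We use the identity
\[1+\theta_r(\rho_c+\zeta)xy=\tfrac12(1+2\theta_r\rho_c\,xy)+\tfrac12(1+2\theta_r\zeta\,xy).\]
Accordingly, mark each sample \emph{public} or \emph{private} by a fair coin. Public samples have correlation $2\theta_r\rho_c$, and private samples have independent uniform signs. Differentiating twice in $\zeta$ at $0$ gives
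\[\partial_c^2\Phi(\rho)=8\,\E[\mathsf{out}\cdot\theta_rT_c],\qquad T_c=\sum_{i<j}x_iy_ix_jy_j,\]
where the sum is over pairs of private samples in the cell $c=(r,l)$.

Let $\omega$ consist of the number of samples, the marks, and all public samples. We may replace $\theta_r$ by its posterior mean $w_r$ given $\omega$ and all private samples. The likelihood of these data factors over rows. Up to a factor independent of $\theta$, row $r$ contributes
\[e^{-\lambda_r}\lambda_r^{N_r}\prod_{i\text{ public in row }r}(1+2\theta_r\rho_{rl_i}x_iy_i),\]
where $N_r$ counts all samples in the row. So $w_r$ depends only on $\omega$ and Alice's private rows. It is at most the posterior odds, which are at most $(1000/\gamma)\,e^{8\Lambda}(\gamma/4)^{N_r}$. If $\gamma<1$ then $\Lambda=200$. If $\gamma=1$, we use $w_r\le1$ when $N_r\le8\Lambda$, and the odds otherwise. In both cases,
\begin{equation}\label{eq:w}
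w_r\lesssim\gamma\quad\text{and}\quad N_rw_r^2\lesssim\gamma^2\Lambda\qquad\text{whenever }N_r\ge2.
\end{equation}

{\bf Step 3: from signs to collisions.} From now on, indices range over private samples. Condition on $\omega$ and on all rows and columns. The private signs are uniform, and the protocol partitions them into at most $2^s$ rectangles $A\times B$, on which $\mathsf{out}$ is constant. Thus $\Pr[\df(A)>s\ln2+u]\le e^{-u}$, and likewise for $B$. This remains true if we also condition on $\theta$.

Write $q^A=q(A)$ and $q^B=q(B)$ for the numbers in Lemma \ref{lem:weights}. Given $\omega$, the set $A$ depends only on the transcript and Alice's rows, and $B$ only on the transcript and Bob's columns. Let $W_{ij}=w_{r_i}^2\one[r_i=r_j]$. Apply Lemma \ref{lem:weights} with weights $w_r\one[c\in\mathcal C]$. Together with \eqref{eq:ito} and Cauchy--Schwarz, it gives
\begin{equation}\label{eq:main}
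\eps^{-4}\lesssim\E\sum_{i<j}(q^A_{ij}+q^B_{ij})\,W_{ij}\,\one[l_i=l_j].
\end{equation}

{\bf Step 4: counting collisions.} Now condition on $\theta$ and $\omega$ instead. The two private inputs are independent i.i.d.\ sequences. So Lemma \ref{lem:coll} applies with $\alpha=8/(\gamma n_0)$ and $\beta=1/m_0$, and with $w=O(\gamma^2)$ by \eqref{eq:w}.

For either party put $\bar q_i=q_i+\one[i\in F]\le2$ and $\bar q_{ij}=q_{ij}+\one[i,j\in F]\le15\bar q_i$. Given $\theta$, we have $\E\sum_i\bar q_i\lesssim s$ and $\E\sum_{i<j}\bar q_{ij}\lesssim s^2$. On Alice's side, $W_{ij}\le1$ and \eqref{eq:w} give
\[\E\sum_{i<j}\bar q^A_{ij}W_{ij}\lesssim\min(s^2,\ s\gamma^2\Lambda).\]

On Bob's side, let $M_l$ count all samples in column $l$. Given $\theta$, it is Poisson with mean $\mu=\sum_r\lambda_r/m_0\ge1$, and $\E\mu\lesssim t/m$. For any $K\ge2$,
\[\E\big[M_l^2\,\one[M_l>K\mu]\ \big|\ \theta\big]\le\frac{16\,\E[(M_l-\mu)^4\mid\theta]}{K^2\mu^2}\le\frac{64}{K^2}.\]
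We have $\sum_{i<j}\bar q^B_{ij}\one[l_i=l_j]\lesssim\sum_i\bar q^B_iM_{l_i}$. Separating the columns with $M_l>K\mu$ from the rest yields
\[\E\sum_{i<j}\bar q^B_{ij}\one[l_i=l_j]\lesssim\min\Big(s^2,\ \frac{Kst}m+\frac m{K^2}\Big).\]

Substitute both bounds into Lemma \ref{lem:coll} and \eqref{eq:main}. Since $\alpha w\lesssim\gamma/n\le1/m$ and $\gamma^2\Lambda\lesssim\gamma t/n$,
\[\eps^{-4}\lesssim\min\Big(\frac{s^2}m,\ \frac{Ks\gamma t}{nm}+\frac1{K^2}\Big),\]
with a constant that does not depend on $K$. The first bound gives $s\gtrsim\sqrt m/\eps^2$. For a large constant $K$, the second gives
\[s\gtrsim\frac{nm}{\gamma t\eps^4}\gtrsim\frac{nm}{t\eps^4}+\frac{n^2m}{t^2\eps^4}.\qedhere\]
\end{proof}

\begin{remark}[Both ends of the range occur]\label{rem:log}\normalfont
If $m=O(1)$ and $t=\Theta(\tit)$, then $S=\Theta(t)$, and Theorems \ref{thm:itub} and \ref{thm:itlb} give complexity $\Theta(S)$.

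On the other hand, $\Omega(\log n)$ bits are always needed for $\eps\le1/24$. Repeat Steps 1 and 2 with no decoys and exactly $t$ samples. Then $\sum_{c\in\mathcal C}T_c=\sum_{i<j}\sum_{(r,l)\in\mathcal C}u_{ijr}v_{ijl}$, where $u_{ijr}=\one[r_i=r_j=r]x_ix_j$ and $v_{ijl}=\one[l_i=l_j=l]y_iy_j$. These two families are orthogonal, with norms $1/n_0$ and $1/m_0$. So the kernel has operator norm at most $(n_0m_0)^{-1/2}$. Summing over $2^s$ rectangles bounds the left side of \eqref{eq:ito} by $8\cdot2^{s/2}(n_0m_0)^{-1/2}$, whence $s\ge\log_2n-O(1)$. For constant $m$ and $\eps$ and $t\ge n$, we have $S=\Theta(1)$, so the complexity is $\Theta(S\log n)$.
\end{remark}

\appendix
\section{The inequality for a single cell}\label{app:cell}

This appendix proves Lemma \ref{lem:cell}. We first treat uniform distributions on well-behaved sets, and then write general densities as mixtures of these.

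Call $A\subseteq\{\pm1\}^N$ \emph{concentrated} if it has a center $a\in[-1,1]^N$ with $|a|^2\le2\df(A)$ such that, for all unit vectors $w$ and all $u\ge0$,
\[\Pr_{x\in A}[\ip w{x-a}\ge u]\le6e^{-u^2/4}.\]

\begin{claim}\label{cl:dec}
Every nonempty $A$ can be partitioned into concentrated sets $A_j$ with
\[\sum_j\frac{|A_j|}{|A|}\,\df(A_j)^2\lesssim1+\df(A)^2.\]
\end{claim}
\begin{proof}
Let $\bar x(A)$ be the mean of $A$. Then $|\bar x(A)|^2\le2\df(A)$, because $\E_A\ip wx\le\ln\E_Ae^{\ip wx}\le\df(A)+|w|^2/2$ for all $w$.

Choose a nonempty $A'\subseteq A$ that maximizes $|\bar x(A')|^2/4-\df(A')$, and let $a=\bar x(A')$. The maximum lies between $-\df(A)$ and $-\df(A')/2$, so $\df(A')\le2\df(A)$. Put $\lambda(x)=\ip a{x-a}$. By maximality, every $A''\subseteq A'$ of relative size $p$ satisfies
\begin{equation}\label{eq:max}
|\bar x(A'')-a|^2+2\,\E_{A''}\lambda\le4\ln(1/p).
\end{equation}
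Taking $A''=\{\lambda>0\}$ gives $\E_{A'}\lambda_+\le2p\ln(1/p)<1$. Since $\E_{A'}\lambda=0$, the set $A^*=A'\cap\{\lambda\ge-2\}$ contains at least half of $A'$.

If $A''\subseteq A^*$ has relative size $p$ in $A^*$, then \eqref{eq:max} gives $|\bar x(A'')-a|^2\le4\ln(2/p)+4$. For $A''=A^*\cap\{\ip w{x-a}\ge u\}$, this says $p\le2e\cdot e^{-u^2/4}$. Also $|a|^2\le2\df(A')\le2\df(A^*)$. So $A^*$ is concentrated, and $\df(A^*)\le2\df(A)+1$.

Remove $A^*$ and repeat. If a fraction $p_{\ge j}$ of $A$ remains before step $j$, then $\df(A_j)\le2\df(A)+2\ln(1/p_{\ge j})+1$. The claim follows because $\int_0^1\ln^2(1/u)\,du=2$.
\end{proof}

\begin{claim}\label{cl:tensor}
Let $A$ be concentrated with center $a$, let $\sigma\ge2+\df(A)$, and write $\tilde x=x-a$. Let $I_1,\dots,I_d$ be disjoint sets of coordinates, and let $1<q\le2$. Every function $\phi$ satisfies
\[\big|\E_A[\phi\cdot\tilde x_{I_1}\otimes\dots\otimes\tilde x_{I_d}]\big|\le C_{d,q}\,\sigma^{d/4}\,\|\phi\|_{L_q(A)}.\]
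Dually, $\|T(\tilde x_{I_1},\dots,\tilde x_{I_d})\|_{L_4(A)}\le C_{d,4/3}\,\sigma^{d/4}|T|$ for every tensor $T$.
\end{claim}
\begin{proof}
We use induction on $d$, for all $q$ at once, with constants depending on $d$ and $q$. The case $d=0$ is trivial. Let $\|\phi\|_{L_q(A)}=1$, and let $T$ be the tensor on the left. Let $q'$ be the conjugate exponent and $p=q'\sigma$. By H\"older's inequality,
\[|T|^2=\E_A[\phi\,T(\tilde x)]\le\|T(\tilde x)\|_{L_p(A)}\le e\,\|T(\tilde x)\|_p,\]
where the last norm is over the whole cube.

Expand $\tilde x=x-a$ in each argument and apply Fact \ref{fact:lat} to each term. Substituting $a$ into an argument costs a factor $|a|\le\sqrt{2\sigma}$ and adds a singleton to the partition. Therefore
\[|T|^2\lesssim\sum_{\mathcal P}\sigma^{|\mathcal P|/2}\|T\|_{\mathcal P}.\]
A partition without singletons has at most $d/2$ parts, and contributes at most $\sigma^{d/4}|T|$.

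Suppose $\mathcal P$ has $j\ge1$ singletons, so that $|\mathcal P|\le j+(d-j)/2$. Contracting $T$ with unit vectors in these $j$ arguments multiplies $\phi$ by $j$ subgaussian factors. The product has bounded norm in $L_{(1+q)/2}(A)$. By induction, $\|T\|_{\mathcal P}\lesssim\sigma^{(d-j)/4}$, so this partition contributes $O(\sigma^{d/2})$.

Thus $|T|^2\lesssim\sigma^{d/4}|T|+\sigma^{d/2}$, which proves the first bound. The second is its dual for $q=4/3$.
\end{proof}

\begin{claim}\label{cl:conc}
There is an absolute constant $C_1$ such that all concentrated $A,B$ satisfy
\[\E_{y\in B}\big(\E_{x\in A}\,e_2\big)^2\le C_1\,\E_{A\times B}\,e_4+O(\sigma^2),\qquad\text{where }\sigma=2+\df(A)+\df(B).\]
\end{claim}
\begin{proof}
Let $a,b$ be the centers, $\tilde x=x-a$, $\tilde y=y-b$ and $z=\ip ab$. Fix $d\in\{2,4\}$. Color each coordinate independently and uniformly with one of $d$ colors. Write $\ip\cdot\cdot_k$ for the inner product restricted to color $k$. Then
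\[d!\,e_d=d^d\ \E_{\rm colors}\prod_{k=1}^d\ip xy_k,\]
and
\[\ip xy_k=\frac zd+\Big(\ip ab_k-\frac zd\Big)+\ip{\tilde x}b_k+\ip a{\tilde y}_k+\ip{\tilde x}{\tilde y}_k.\]
Call the last four summands errors. Each fixed moment norm of the first three errors is $O(\sqrt\sigma)$. For the first this is over the coloring, and follows from $\sum_ia_i^2b_i^2\le|a|^2\le2\sigma$. For the other two it follows from concentration.

Fix the coloring and consider a product of $j$ errors of distinct colors, none of the first kind. It has the form $\phi(x)\psi(y)\prod_{k\in D}\ip{\tilde x}{\tilde y}_k$, where $\phi$ and $\psi$ together contain $j-|D|$ linear factors. Its average over $x\in A$ is $\psi(y)\,T(\tilde y)$, where $|T|\lesssim\sigma^{|D|/4}\|\phi\|_{L_2(A)}$ by Claim \ref{cl:tensor}. By the dual part of that claim, this average has $L_2(B)$ norm at most
\[\|\psi\|_{L_4(B)}\|T(\tilde y)\|_{L_4(B)}\lesssim\sigma^{|D|/2}\|\phi\|_{L_2(A)}\|\psi\|_{L_4(B)}\lesssim\sigma^{j/2}.\]
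Expanding the product and averaging over colorings, we obtain
\[\big\|d!\,\E_{x\in A}\,e_d-z^d\big\|_{L_2(B)}\lesssim\sum_{j=1}^d|z|^{d-j}\sigma^{j/2}.\]
For $d=4$ this gives $24\,\E_{A\times B}\,e_4\ge z^4/2-O(\sigma^2)$. For $d=2$ it gives $\E_y(\E_xe_2)^2\lesssim z^4+\sigma^2$. Combining the two proves the claim.
\end{proof}

For a density $f$, write $\ell=\ln(e+f)$ and $\mathcal E(f)=\E_f\ell^2$.

\begin{claim}\label{cl:ent}
If $f$ is smooth, then $\mathcal E(f)\lesssim1+\Psi(f)$.
\end{claim}
\begin{proof}
The function $u\mapsto\sqrt{u\ln(e+u)}$ is increasing, and its ratio to $u$ is decreasing. So $h=\sqrt{f\ell}$ satisfies $|\partial_ih|\le h|H_i|$. Let $G=\sum_iH_i^2$. Since $|H_i|\le1$, we have $G^2\le G+2\sum_{i<j}H_i^2H_j^2$, and hence $\E_fG^2\le1+4\Psi$. By Fact \ref{fact:lsi},
\[\Ent(f\ell)\le2\,\E_f[\ell G]\le2\sqrt{\mathcal E(1+4\Psi)}.\]
For a lower bound, note that $\E[f\ell(\ell-\ln f)]\le e\,\E\ell\le4$ and $1\le\E[f\ell]\le\sqrt{\mathcal E}$. Therefore
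\[\Ent(f\ell)\ge\mathcal E-4-\sqrt{\mathcal E}\ln\sqrt{\mathcal E}\ge\mathcal E/2-4.\]
The claim follows by comparing the two bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cell}]
Let $\Gamma(f,g)=\E_g(\E_fe_2)^2-C_1\E_{f,g}\,e_4$, with $C_1$ from Claim \ref{cl:conc}. This is convex in $f$ and linear in $g$. We must show that $\Gamma\lesssim\Psi(f)+\Psi(g)$.

{\bf Case 1: $\Psi(f)+\Psi(g)\ge1$.} The density $f$ is a mixture of the uniform distributions on the sets $\{f>u\}$, with weights $\pi_u\,du$, where $\pi_u=\Pr[f>u]$. Separating the cases $\pi_u\ge(e+u)^{-4}$ and $\pi_u<(e+u)^{-4}$ gives
\[\int_0^\infty\pi_u\ln^2(1/\pi_u)\,du\lesssim\int_0^\infty\big(\pi_u\ln^2(e+u)+(e+u)^{-2}\big)\,du\lesssim\mathcal E(f).\]
By Claim \ref{cl:dec}, $f$ is thus a mixture of uniform distributions on concentrated sets $A$, with $\E\,\df(A)^2\lesssim\mathcal E(f)$. The same holds for $g$. Convexity and Claims \ref{cl:conc} and \ref{cl:ent} give
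\[\Gamma\lesssim\mathcal E(f)+\mathcal E(g)\lesssim\Psi(f)+\Psi(g).\]

{\bf Case 2: $\Psi(f)+\Psi(g)<1$.} Now $\mathcal E(f)$ and $\mathcal E(g)$ are $O(1)$. Let $P$ be a quadratic polynomial with $\|P\|_2=1$. For any $K>0$ we have, pointwise, $fP^2\le K^2f\ell^2+P^2e^{|P|/K}$. For a large constant $K$, Fact \ref{fact:hyp} then gives $\E_fP^2\lesssim1$. The same holds for $g$.

The Fourier coefficients of $f$ satisfy $\hat f(ij)=\E_fH_{ij}$ and $\hat f(ijkl)=\E_f[H_{ij}x_kx_l]$ for distinct indices. Hence $\sum_{|J|=2}\hat f(J)^2\le\Psi(f)$. For fixed $i,j$, taking the supremum over quadratics $P$ of unit norm,
\[\sum_{k<l}\hat f(ijkl)^2\le\sup_P\big(\E_f[H_{ij}P]\big)^2\lesssim\E_fH_{ij}^2.\]
So $\sum_{|J|=4}\hat f(J)^2\lesssim\Psi(f)$, and likewise for $g$. We conclude that
\[\E_g(\E_fe_2)^2=\E_g\Big(\sum_{i<j}\hat f(ij)y_iy_j\Big)^2\lesssim\Psi(f),\qquad
|\E_{f,g}\,e_4|=\Big|\sum_{|J|=4}\hat f(J)\hat g(J)\Big|\lesssim\Psi(f)+\Psi(g).\]
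This proves the bound on $\Gamma$ in the second case.
\end{proof}

\end{document}
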